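\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
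\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[$t$-string functions at every level]{The $t$-analogs of string functions for affine Kac-Moody algebras: a product formula at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating functions of Lusztig's $t$-analog of weight multiplicities of an affine Kac-Moody algebra form, at each level, a square matrix. We prove that its determinant is an explicit infinite product, governed by the degrees of finite reflection groups. This holds for every affine type and every positive level. At level one it contains the known formulas for the simply-laced and the twisted algebras. We also compute the individual level one $t$-string functions in the remaining types $B$, $C$, $F$ and $G$.
\end{abstract}
\maketitle

Let $\g$ be an affine Kac-Moody algebra over $\C$, with positive roots $\Delta_+$, null root $\delta$ and Weyl group $W$. For a dominant integral weight $\lambda$, the weight multiplicities of the irreducible module $L(\lambda)$ have a $t$-analog, due to Lusztig. Write
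$\prod_{\alpha\in\Delta_+}(1-te^{-\alpha})^{-\mult\alpha}=\sum_\gamma \mathcal P(\gamma;t)e^{-\gamma}$ and put
$$K_{\lambda\mu}(t):=\sum_{w\in W}\epsilon(w)\,\mathcal P(w(\lambda+\rho)-(\mu+\rho);\,t).$$
Then $K_{\lambda\mu}(1)=\dim L(\lambda)_\mu$, and for dominant $\mu$ the coefficients of $K_{\lambda\mu}$ are non-negative \cite{Sl}. The \emph{$t$-string functions} are the series
$$a^\lambda_\mu(t,q):=\sum_{n\ge0}K_{\lambda,\mu-n\delta}(t)\,q^n \qquad(\lambda,\mu\text{ dominant}).$$

If $\g$ is simply-laced or twisted, a level one module has a single string, and its $t$-string function is an infinite product. This was proved by Viswanath \cite{V1} in the first case (see also \cite{FGT}) and by Sharma and Viswanath \cite{SV1} in the second. Their proofs use constant term identities of Cherednik \cite{Ch} and Macdonald.

\begin{theorem}[\cite{V1,SV1}]\label{known}
Let $\g$ be of type $X_N^{(r)}$ with $X\in\{A,D,E\}$. Let $\m=\bigoplus_{j\in\Z/r\Z}\m_j$ be the simple Lie algebra of type $X_N$, graded by a diagram automorphism of order $r$. Let $\ex_n$ be the multiset of generalized exponents of the $\m_0$-module $\m_n$. For $\lambda$ of level one,
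$$a^\lambda_\lambda(t,q)=\prod_{n\ge1}\prod_{e\in\ex_n}(1-t^{e+1}q^n)^{-1}.$$
\end{theorem}

This leaves out all higher levels, and the untwisted types $B,C,F,G$ even at level one. For $A_1^{(1)}$, closed forms at level $2$ and partly at level $4$ are given in \cite{V2}, and \cite{SV2} relates all levels to Hecke's indefinite modular forms. The structure of affine Hall-Littlewood functions of arbitrary level is studied in \cite{CM}. We know of no earlier product formula that is valid at all levels.

The aim of this paper is to remove both restrictions. In general there are several strings, and the computations reported in \cite{V2} indicate that one should not expect product formulas for them separately. We show that the \emph{determinant} of the matrix $(a^\lambda_\mu)$ is a product, for every affine algebra and every level (Theorem \ref{main}). The proof uses no constant term identity. We express the zeros of the determinant through vanishing conditions on theta functions, and move each zero to the circle $|t|=1$ by a modular transformation. At level one we also determine all the entries of the matrix (Theorem \ref{red} and Corollary \ref{explicit}). We do not evaluate the separate entries at higher levels.

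The results are stated in \S\ref{first}. Theorem \ref{main} is proved in \S\ref{pfa}, and the level one results in \S\ref{pfb} and \S\ref{pfc}.

\section{The main theorems}\label{first}

\subsection{Preliminaries}
Let $\g$ be of any affine type $X_N^{(r)}$. Let $\m$ be the simple Lie algebra of type $X_N$, with Cartan subalgebra $\h$ and a diagram automorphism $\sigma$ of order $r$. Put $\omega:=e^{2\pi i/r}$, and let $\m_j$, $\h_j$ be the $\omega^j$-eigenspaces of $\sigma$. We realize $\g$ as $\bigoplus_n z^n\m_n\oplus\C K\oplus\C d$, where $K$ is the canonical central element and $d=z\,\partial_z$ \cite[Chap.~7, 8]{Kac}. Thus $\mult n\delta=\dim\h_n$. Let $P_k(\g)$ be the finite set of dominant integral weights of level $k$ that vanish on $d$. We write $q=e^{-\delta}$, $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\dots;q)_\infty=(a;q)_\infty(b;q)_\infty\cdots$.

Let $\hat\m$ be the untwisted affine algebra of $\m$, and $P_k^\sigma$ the set of $\sigma$-fixed elements of $P_k(\hat\m)$. For $k\ge1$ and $\nu\in P_k^\sigma$, the stabilizer $W_\nu$ of $\nu$ in the Weyl group of $\hat\m$ is finite. It acts on $\h$ as a reflection group normalized by $\sigma$. Choose homogeneous generators $p_1,\dots,p_N$ of $\C[\h]^{W_\nu}$ with $\sigma p_i=\omega^{j_i}p_i$, and let $d_i=\deg p_i$ (degree one is allowed). The multiset of pairs $(d_i,j_i)$ is independent of the choice. It is stable under $j_i\mapsto-j_i$, since everything is defined over $\R$. Define the multiset
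$$\ex_n(\nu):=\{d_i-1:\ j_i\equiv n \bmod r\}.$$

\begin{theorem}\label{main}
For every affine Kac-Moody algebra $\g$ and every $k\ge1$,
$$\det\big(a^\lambda_\mu(t,q)\big)_{\lambda,\mu\in P_k(\g)}=\prod_{\nu\in P_k^\sigma}\ \prod_{n\ge1}\ \prod_{e\in\ex_n(\nu)}(1-t^{e+1}q^n)^{-1}.$$
\end{theorem}

\begin{remark}
In the setting of Theorem \ref{known}, the matrix is scalar, and every $W_\nu$ is the Weyl group of $\m$. Then $\ex_n(\nu)=\ex_n$, by \cite[Table 1]{SV1}. So Theorem \ref{known} is a case of Theorem \ref{main}, and receives a new proof.
\end{remark}

\begin{remark}
For untwisted $\g$ the product is $\prod_{\mu\in P_k(\g)}\prod_i(t^{d_i}q;q)_\infty^{-1}$, with $d_i$ the degrees of $W_\mu$. For $A_1^{(1)}$ this is $(tq;q)_\infty^{1-k}(t^2q;q)_\infty^{-2}$, which for $k=2$ agrees with \cite{V2}. The specialization $t=1$, the determinant of the ordinary string functions, goes back to Kac and Peterson \cite{KP}.
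\end{remark}

\subsection{Level one}
Let $\g=\hat\m$, with $\m$ of type $B_l$, $C_l$, $F_4$ or $G_2$. Let $\m_L\supset\h$ be the subalgebra whose roots are the long roots. Let $\fl=\fl'\oplus\fz$ be the Levi subalgebra whose simple roots are the short simple roots, with $\fz$ its centre. Table \ref{tab} lists these and defines integers $r^\vee$, $c$ and $f_j$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\m$&$\m_L$&$\fl'$&$r^\vee$&$c$&$f_j$\\\hline
$B_l$&$D_l$&$A_1$&$2$&$l$&$2,4,\dots,2l-2$\\
$C_l$&$A_1\times\dots\times A_1$&$A_{l-1}$&$2$&$2$&$2$\\
$F_4$&$D_4$&$A_2$&$2$&$4$&$2,6$\\
$G_2$&$A_2$&$A_1$&$3$&$3$&$2$\\\hline
\end{tabular}
\medskip
\caption{Data for Theorem \ref{red}.}\label{tab}
\end{table}

\begin{theorem}\label{red}
Let $\lambda,\mu\in P_1(\g)$ with $\lambda-\mu$ in the root lattice. Let $L'\subset L(\lambda)$ consist of the vectors killed by $z\fz[z]$ on which $\fz$ acts by $\mu$. Then $L'$ is an irreducible $\hat\fl'$-module of level $r^\vee$. If $\lambda'$ is its highest weight and $\mu'$ is the restriction of $\mu$, then
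$$a^\lambda_\mu(t,q)=a^{\lambda'}_{\mu'}(t^c,q)\prod_j(t^{f_j}q;q)_\infty^{-1}.$$
\end{theorem}

For $t=1$, such coincidences of string functions are classical (cf.\ \cite[\S4.6]{KP}). The algebra $\fl'$ plays a similar role in \cite{Pa}. Up to diagram symmetries, the next corollary lists all non-zero level one functions of these algebras. In types $F_4$ and $G_2$, $\Lambda_s$ denotes the element of $P_1(\g)$ other than $\Lambda_0$.

\begin{corollary}\label{explicit}
\begin{enumerate}
\item For $B_l^{(1)}$,
$$a^{\Lambda_0}_{\Lambda_0}+q^{1/2}a^{\Lambda_1}_{\Lambda_0}=\frac{(-t^lq^{1/2};q)_\infty}{\prod_{j=1}^l(t^{2j}q;q)_\infty},\qquad
a^{\Lambda_l}_{\Lambda_l}=\frac{(-t^lq;q)_\infty}{\prod_{j=1}^l(t^{2j}q;q)_\infty}.$$
\item For $G_2^{(1)}$, with $n$ increasing from left to right,
$$\begin{pmatrix}a^{\Lambda_0}_{\Lambda_0}&a^{\Lambda_s}_{\Lambda_0}\\[2pt] a^{\Lambda_0}_{\Lambda_s}&a^{\Lambda_s}_{\Lambda_s}\end{pmatrix}
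=\frac1{(t^2q,t^6q;q)_\infty}\prod_{n\ge0}\begin{pmatrix}1&t^3q^n(1+t^3q^{n+1})\\ t^3q^{n+1}&1+t^3q^{n+1}\end{pmatrix}.$$
\item For $C_l^{(1)}$ and $i\equiv j\bmod 2$, put $T=t^2$. Then
\begin{multline*}
a^{\Lambda_i}_{\Lambda_j}=\frac{q^{(j-i)/2}}{\prod_{a=1}^l(T^{a-1}q,T^aq;q)_\infty}\\
\times\sum_{\nu_1\ge\dots\ge\nu_l}(-1)^pq^{p(p+1)/2+\sum\nu_a^2}\,
\frac{e_j(q^{-\nu_1},q^{-\nu_2}T,\dots,q^{-\nu_l}T^{l-1})}{e_j(1,T,\dots,T^{l-1})}\,w_\nu .
\end{multline*}
Here $\nu\in\Z^l$, $p=\frac{i+j}2-\sum\nu_a$, $e_j$ is the elementary symmetric function, and
$$w_\nu:=\prod_{a<b}\frac{1-q^{\nu_a-\nu_b}T^{b-a}}{1-T^{b-a}}\cdot\frac{(T^{b-a+1};q)_{\nu_a-\nu_b}}{(qT^{b-a-1};q)_{\nu_a-\nu_b}}.$$
\item For $F_4^{(1)}$, $a^\lambda_\mu(t,q)$ is $(t^4q;q)_\infty/(t^2q,t^6q;q)_\infty$ times the corresponding function of $C_3^{(1)}$ evaluated at $(t^2,q)$. Here $\Lambda_0,\Lambda_s$ correspond to $\Lambda_0,\Lambda_2$.
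\end{enumerate}
\end{corollary}

Part (1) can also be obtained by specializing Gustafson's integral \cite{Gu}.

\section{Proof of Theorem \ref{main}}\label{pfa}

\subsection{Hall-Littlewood numerators}\label{setup}
In \S\ref{setup} and \S\ref{wheel}, $\g$ is any affine algebra, with Cartan subalgebra $\tilde\h$ and real roots $\Delta^{re}$. We write $P_k=P_k(\g)$; any set of representatives modulo $\C\delta$ would do. Fix $\tau_0$ in the upper half plane. On $Y:=\{h\in\tilde\h:\delta(h)=-\tau_0\}$, regard $e^\gamma$ as the function $e^{2\pi i\gamma(h)}$. Thus $q=e^{2\pi i\tau_0}$.

Put $\kappa:=k+h^\vee$. Let $\cA$ be the space of holomorphic functions $F$ on $Y$ that satisfy $F(h+sK)=e^{2\pi i\kappa s}F(h)$ and change sign under all the reflections
$$h\mapsto h-(\beta(h)-m)\beta^\vee\qquad(\beta\in\Delta^{re},\ m\in\Z).$$
These reflections generate $W\ltimes Q^\vee$, where $Q^\vee$ is spanned by all the simple coroots. By Fourier expansion, the series $N_\lambda:=\sum_w\epsilon(w)e^{w(\lambda+\rho)}$, $\lambda\in P_k$, form a basis of $\cA$ (cf.\ \cite[Chap.~13]{Kac}).

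Integral weights of level zero give monomials on the torus $\TT:=Y/(Q^\vee+\C K)$. Each $h\in Y$ has a \emph{position} $\xi$ in the real affine space $\{\delta=1\}/\R K$, defined by $|e^{-\beta}(h)|=|q|^{\beta(\xi)}$. Roots are affine functions on this space, and $\bar\beta$ denotes the linear part of $\beta$. Let $\int_\xi$ be the average over the points of $\TT$ with position $\xi$. Fix $\xi_0$ in the open fundamental alcove.

The twisted types require slightly more general kernels. Fix a $W$-equivariant family $(\psi_\beta)_{\beta\in\Delta^{re}}$, where
$$\psi_\beta=1-t^ce^{-\beta}\quad(c\in\Z_{>0}),\qquad\text{or}\qquad\psi_\beta=(1-te^{-\beta/2})(1+t^2e^{-\beta/2}).$$
The second form is allowed only for the long roots of $A_{2l}^{(2)}$, for which $\beta/2$ is integral. We call the one or two binomials in $\psi_\beta$ \emph{factors with root $\beta$}. Put $t_\beta=t^c$ or $t_\beta=t^3$ respectively. The \emph{standard} family is $\psi_\beta=1-te^{-\beta}$.

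Let $\psi:=\prod_{\beta\in\Delta^{re}_+}\psi_\beta$ and $S(w):=\Delta_+\cap w\Delta_-$. Then
\begin{equation}\label{cw}
\epsilon(w)\,w(e^\rho\psi)=e^\rho\psi\prod_{\beta\in S(w)}\frac{-e^{-\beta}\psi_{-\beta}}{\psi_\beta},
\end{equation}
and $-e^{-\beta}\psi_{-\beta}$ is a polynomial in $e^{-\beta/2}$ with constant term $t_\beta$. For $\mu\in P_k$, let $\Delta_\mu^+$ be the set of positive roots of the stabilizer $W_\mu$. Put $W_\mu(t):=\sum_{w\in W_\mu}\prod_{\beta\in S(w)}t_\beta$. We need Macdonald's identity \cite{M1}
\begin{equation}\label{mac}
\sum_{w\in W_\mu}\epsilon(w)\,w\Big(e^\rho\prod_{\beta\in\Delta_\mu^+}\psi_\beta\Big)=W_\mu(t)\,e^\rho\prod_{\beta\in\Delta_\mu^+}(1-e^{-\beta}).
\end{equation}
Indeed, the left side divided by $e^\rho\prod(1-e^{-\beta})$ is a $W_\mu$-invariant Laurent polynomial. As in \eqref{cw}, its exponents lie in the cone spanned by $-\Delta_\mu^+$, and its constant term is $W_\mu(t)$. Hence it is constant.

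Define
$$R_\mu:=\sum_{w\in W}\epsilon(w)\,w(e^{\mu+\rho}\psi).$$
Let $h$ vary in a compact set and put $\theta=\log(2+|t|)$. By \eqref{cw}, $\log|w(e^\rho\psi)|\le O(\ell(w)\theta+\theta^2)$. Since $k>0$, we have $\log|e^{w\mu}|\le O(1)-\varepsilon\ell(w)^2$ for some $\varepsilon>0$. So the series converges locally uniformly, and $\log|R_\mu|\le O(\theta^2)$. Therefore $R_\mu=\sum_\lambda b_{\mu\lambda}(t)N_\lambda$ with entire functions $b_{\mu\lambda}$ of order zero. Put
$$D(t):=\det(b_{\mu\lambda}(t)),\qquad\text{so that }D(0)=1.$$

\begin{lemma}\label{orth}
For $\mu,\nu\in P_k$ and $|t|\le1$ we have $\int_{\xi_0}R_\mu e^{-\nu-\rho}/\psi=\delta_{\mu\nu}W_\mu(t)$. If $|t_0|\le1$, then $\ord_{t_0}D=\ord_{t_0}\prod_\mu W_\mu(t)$.
\end{lemma}

\begin{proof}
Expand \eqref{cw} in the $e^{-\beta/2}$. A term contributes to the integral only if $w\mu-\sum_{\beta\in S(w)}n_\beta\beta=\nu'$, with $n_\beta\ge0$ and $\nu'\in\nu+\C\delta$. In the order defined by the real cone of $\Delta_+$, this gives $\nu'\le w\mu\le\mu$. Applying $w^{-1}$ gives $\mu\le w^{-1}\nu'\le\nu'$. So $\nu'=\mu=w\mu$ and all $n_\beta$ vanish, which proves the first claim.

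The integrals $\int_{\xi_0}N_\lambda e^{-\nu-\rho}/\psi$ are holomorphic near the closed unit disc. Hence $D$ divides $\prod W_\mu(t)$ there. Conversely, summing first over $W_\mu$ and using \eqref{mac} shows that $R_\mu/W_\mu(t)$ is entire.
\end{proof}

For the standard family, the definition of $K_{\lambda\mu}$ gives
$\int_{\xi_0}N_\lambda e^{-\mu-\rho}/\psi=a^\lambda_\mu\prod_{n\ge1}(1-tq^n)^{\mult n\delta}$ for $|t|<1$. Hence
\begin{equation}\label{detD}
\det(a^\lambda_\mu)=\frac{\prod_{\mu}W_\mu(t)}{D(t)}\prod_{n\ge1}(1-tq^n)^{-|P_k|\mult n\delta}.
\end{equation}

\subsection{Wheel conditions}\label{wheel}
We now describe the span of the $R_\mu$ by local conditions, in the spirit of the wheel conditions of \cite{FJMM}. Fix $t_0\neq0$. For $h\in Y$, let $S_h$ be the finite set of factors, with roots \emph{of either sign}, that vanish at $(h,t_0)$. Call a vector $v$ generic if no $\bar\beta(v)$ is zero. For such $v$, let $\pi_{h,v}$ be the product of the factors in $S_h$ with $\bar\beta(v)<0$. Let $I_h$ be the ideal of germs at $(h,t_0)$ generated by all the $\pi_{h,v}$.

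Let $\cO$ be the ring of holomorphic germs in $t$ at $t_0$. Let $\cA(t_0)\subset\cO\otimes\cA$ be the submodule of those $F$ whose germ lies in $I_h$ for every $h$.

\begin{lemma}\label{half}
Suppose that finitely many factors vanish at $(h,t)$, and that their $\bar\beta$ lie in no open half-space. Then $t^n=q^m$ for integers $n>0$ and $m$ depending only on these factors.
\end{lemma}

\begin{proof}
There is a relation $\sum n_i\beta_i\in\Z\delta$ with integers $n_i\ge0$, not all zero. Each $e^{\beta_i}(h)$ is a positive power of $t$. Multiply these equations.
\end{proof}

\begin{proposition}\label{span}
If $|t_0|\ge1$, then $\cA(t_0)=\bigoplus_\mu\cO R_\mu$. Consequently $\ord_{t_0}D$ is the codimension of $\cA(t_0)$ in $\cO\otimes\cA$.
\end{proposition}

\begin{proof}
Let $h$ have position $\xi$. As $|t_0|\ge1$, the root of any factor in $S_h$ satisfies $\beta(\xi)\ge0$. If moreover $\beta\in w\Delta_-$, then $\bar\beta(\xi-w\xi_0)>0$. So for generic $v$ near $\xi-w\xi_0$, the product $\pi_{h,v}$ divides $w\psi$. Ideals of germs are closed under locally uniform limits, so $R_\mu\in\cA(t_0)$.

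For the converse, fix $\mu$. We must show that the coefficient of $R_\mu$ in any $F\in\cA(t_0)$ is holomorphic at $t_0$. Let $\xi_1$ be a point of the closed alcove fixed by $W_\mu$, and put
$$\Psi:=\psi\prod_{\beta\in\Delta_\mu^+}\psi_{-\beta},\qquad \eta:=\frac{e^{-\mu-\rho}}{|W_\mu|}\prod_{\beta\in\Delta_\mu^+}(1-e^{\beta}),\qquad \Gamma_t(g):=\int_{\xi_1}\frac g\Psi .$$
Here $g$ is holomorphic on $\TT$ and $|t|<1$. The function $\Psi$ is $W_\mu$-invariant, and the roots of its factors satisfy $\beta(\xi_1)\ge0$. By Lemma \ref{orth}, the coefficient of $R_\mu$ in $F\in\cA$ is $W_\mu(t)^{-1}\int_{\xi_0}Fe^{-\mu-\rho}/\psi$. Move the contour to $\xi_1$, average over $W_\mu$, and apply \eqref{mac} with all exponents negated. This shows that
\begin{equation}\label{coef}
\text{the coefficient of $R_\mu$ in $F$ is }\Gamma_t(F\eta).
\end{equation}

Fix $\varrho>|t_0|$, and choose one vector $v$ in each chamber of the arrangement $\{\bar\beta=0\}$. Take $s$ so large that no factor of $\Psi$ with $\bar\beta(v)>0$ vanishes at position $\xi_1+sv$ for $|t|<\varrho$. For $|t|<1$ these factors have no zeros over the segment $[\xi_1,\xi_1+sv]$. Only finitely many factors of $\Psi$ with $\bar\beta(v)<0$ have a zero over this segment for some $|t|<\varrho$. Let $p_v$ be their product. By Cauchy's theorem,
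\begin{equation}\label{shift}
\Gamma_t(p_vg)=\int_{\xi_1+sv}p_vg/\Psi\qquad(|t|<1),
\end{equation}
and the right side is holomorphic for $|t|<\varrho$.

By Lemma \ref{half}, the common zeros of the $p_v$ in $\TT\times\C$ lie over finitely many values of $t$. By the Nullstellensatz, some non-zero $f\in\C[t]$ equals $\sum_vp_vA_v$ with $A_v\in\C[\TT][t]$. Therefore $\Gamma_t(g)=f(t)^{-1}\sum_v\Gamma_t(p_vA_vg)$ continues meromorphically to $|t|<\varrho$. Both \eqref{coef} and \eqref{shift} persist under this continuation.

Now let $F\in\cA(t_0)$. Take a small disc $U$ about $t_0$ on which $F$ is defined and $f$ has no zero other than possibly $t_0$. At $(h,t_0)$ the germ $p_v$ divides $\pi_{h,v}$, so $I_h$ lies in the ideal generated by the $p_v$. At the other points of $\TT\times U$ the $p_v$ generate the unit ideal. Since $\TT\times U$ is Stein, Cartan's Theorem B gives $F\eta=\sum_vp_vg_v$ with $g_v$ holomorphic on $\TT\times U$. By \eqref{coef} and \eqref{shift}, the coefficient of $R_\mu$ in $F$ is $\sum_v\int_{\xi_1+sv}p_vg_v/\Psi$. This is holomorphic at $t_0$.
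\end{proof}

\subsection{Modular invariance}
We return to the algebra $\g$ of Theorem \ref{main}. Equip $\h_0$ with the restriction of the normalized form of $\m$. Let $\Sigma$ be the set of pairs $(\alpha,j)$, where $j\in\Z/r\Z$ and $\alpha\in\h_0^*$ is a non-zero weight of $\m_j$. For $\bs\in\Z^2$ and $\tau$ in the upper half plane, consider the affine functions
$$\varphi(x)=\alpha(x)-m-n\tau\quad(x\in\h_0),\qquad (\alpha,j)\in\Sigma,\quad(m,n)\in\tfrac jr\bs+\Z^2 .$$
Let $\cA_\bs(\tau)$ be the space of entire functions $F$ on $\h_0$ such that, for all these $\varphi$,
\begin{equation}\label{refl}
F(x-\varphi(x)\alpha^\vee)=-\exp\Big(\frac{4\pi i\kappa\, n\,\varphi(x)}{(\alpha,\alpha)}\Big)F(x).
\end{equation}
For $u_0\in\C$, impose wheel conditions at all points $(x,u_0)$ exactly as in \S\ref{wheel}. The factors are now the functions $\varphi(x)-u$, and $\alpha$ replaces $\bar\beta$. Let $c_\bs(\tau,u_0)$ be the codimension of the resulting submodule. It depends only on $\bs$ modulo $r$.

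The real roots of $\g$ are $\beta=\alpha+n'\delta$ with $(\alpha,n')\in\Sigma$, and $\beta^\vee=\alpha^\vee+\frac{2n'}{r(\alpha,\alpha)}K$. Put $\tau=r\tau_0$, $t=e^{2\pi iu}$ and $h=x-\tau_0d$. This identifies $\cA$ with $\cA_{(0,1)}(\tau)$, and matches the wheel conditions for the standard family. By Proposition \ref{span},
\begin{equation}\label{ordD}
\ord_{t_0}D=c_{(0,1)}(\tau,u_0)\qquad\text{if }t_0=e^{2\pi iu_0},\ |t_0|\ge1 .
\end{equation}

\begin{lemma}\label{modular}
Let $\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)\in SL_2(\Z)$, $J=g_3\tau+g_4$ and $\tau'=(g_1\tau+g_2)/J$. Define $(m,n)\mapsto(m',n')$ by $m+n\tau=J(m'+n'\tau')$, and let $\bs'$ be the image of $\bs$. Then $c_\bs(\tau,u)=c_{\bs'}(\tau',u/J)$.
\end{lemma}

\begin{proof}
The substitution $(x',u')=(x/J,u/J)$ matches the two sets of factors, up to the scalar $J$. For $F'\in\cA_{\bs'}(\tau')$ put $F(x)=F'(x/J)\exp(-\pi i\kappa g_3(x,x)/J)$. The reflection in $\varphi=0$ changes $(x,x)$ by $-4(m+n\tau)\varphi(x)/(\alpha,\alpha)$. Also $n'+g_3(m+n\tau)=nJ$. Hence $F$ satisfies \eqref{refl}, and $F'\mapsto F$ is an isomorphism onto $\cA_\bs(\tau)$. The exponential is a unit, so the wheel conditions correspond.
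\end{proof}

\subsection{The unit circle}
Let $\omega^{j_1^0},\dots,\omega^{j_N^0}$ be the eigenvalues of $\sigma$ on $\h$. For $\bu\in\R^2$ define
$$c^*_\bs(\bu):=\sum_{\nu\in P_k^\sigma}\Big(\#\{i:\ d_i\bu\in\tfrac{j_i}r\bs+\Z^2\}-\#\{i:\ \bu\in\tfrac{j_i^0}r\bs+\Z^2\}\Big),$$
where $(d_i,j_i)$ are the pairs attached to $\nu$. This number is unchanged when $SL_2(\Z)$ acts on $\bu$ and $\bs$ simultaneously.

\begin{lemma}\label{cusps}
For real $u$ and $\bs\in\{(0,1),(1,0)\}$, we have $c_\bs(\tau,u)=c^*_\bs(u,0)$. Moreover $|P_k(\g)|=|P_k^\sigma|$, and for the standard family
\begin{equation}\label{poin}
\prod_{\mu\in P_k(\g)}W_\mu(t)=\prod_{\nu\in P_k^\sigma}\ \prod_{e\in\ex_0(\nu)}\frac{1-t^{e+1}}{1-t}.
\end{equation}
\end{lemma}

\begin{proof}
The case $\bs=(0,1)$ follows from \eqref{poin}, \eqref{ordD} and Lemma \ref{orth}. If $r=1$, then \eqref{poin} is the usual formula for Poincar\'e polynomials and $\bs$ is irrelevant. So let $r>1$.

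We use the orbit Lie algebra $\g'$ of $(\hat\m,\sigma)$ \cite{FSS}. It is an affine algebra with Cartan subalgebra $\h_0\oplus\C K\oplus\C d$. Its simple coroots are the averages of those of $\hat\m$ over the $\sigma$-orbits. Its Weyl group is the $\sigma$-fixed part of that of $\hat\m$, and its simple reflections are the longest elements of the orbits. It has the same $K$ and $h^\vee$ as $\hat\m$, and $h^\vee$ is also the dual Coxeter number of $\g$. Its dominant weights of level $k$ are represented by $P_k^\sigma$. Its type is that of $\g$, except that $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$ are interchanged.

\emph{The case $\bs=(1,0)$.} Put $h=x-\tau d$. First suppose $X_N\ne A_{2l}$. The real roots of $\g'$ are $\beta=c(\alpha+n\delta)$, where $\alpha+n\delta$ is the restriction of a real root of $\hat\m$ whose orbit has size $c\in\{1,r\}$. If $c=1$, then $(\alpha,j)\in\Sigma$ only for $j=0$. If $c=r$, then $(\alpha,j)\in\Sigma$ for all $j$. Take $\psi_\beta=1-t^ce^{-\beta}$.

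Next suppose $X_N=A_{2l}$. Then $\Sigma$ consists of the pairs $(\pm\epsilon_a\pm\epsilon_b,j)$ and $(\pm\epsilon_a,j)$ for both $j$, and $(\pm2\epsilon_a,1)$. Translate $x$ so that every $\epsilon_a$ changes by $\frac14$. In the three cases $m$ then runs over $\frac12\Z$, $\frac14+\frac12\Z$ and $\Z$. The real roots of $\g'$ are listed below with the family that we take:
\begin{align*}
\beta&=2(\pm\epsilon_a\pm\epsilon_b+n\delta),&\psi_\beta&=1-t^2e^{-\beta},\\
\beta&=\pm2\epsilon_a+(2n+1)\delta,&\psi_\beta&=1-te^{-\beta},\\
\beta&=4(\pm\epsilon_a+n\delta),&\psi_\beta&=(1-te^{-\beta/2})(1+t^2e^{-\beta/2}).
\end{align*}

In all cases the hyperplanes $\varphi=0$ are exactly the hyperplanes $\beta(h)\in\Z$, and \eqref{refl} is anti-invariance under the corresponding reflection. The hyperplanes $\varphi=u$ are exactly the components of the zero sets of the factors. So $\cA_{(1,0)}(\tau)$ is the space $\cA$ of $\g'$, with the same wheel conditions.

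Further, $\prod_{\beta\in S(w)}t_\beta=t^{\ell(w)}$, with the length taken in the Weyl group of $\hat\m$. This holds for the simple reflections of $\g'$, and these lengths add along reduced words. By Proposition \ref{span} and Lemma \ref{orth}, $c_{(1,0)}(\tau,u)$ is the order at $t=e^{2\pi iu}$ of
$$\prod_{\nu\in P_k^\sigma}\ \sum_{w\in W_\nu^\sigma}t^{\ell(w)}=\prod_{\nu\in P_k^\sigma}\ \prod_{i=1}^N\frac{1-\omega^{j_i}t^{d_i}}{1-\omega^{j_i^0}t}.$$
The equality is Steinberg's formula \cite[\S2]{St}. This order is $c^*_{(1,0)}(u,0)$.

\emph{Proof of \eqref{poin} and of $|P_k(\g)|=|P_k^\sigma|$.} The degrees of $W_\nu^\sigma$ on $\h_0$ are the $d_i$ with $j_i=0$ \cite[\S6]{Sp}. So we must show that $\g$ and $\g'$ have equally many dominant weights of level $k$, and the same total multiset of degrees of their stabilizers. Only the pair $D_{l+1}^{(2)}$, $A_{2l-1}^{(2)}$ needs an argument.

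For $D_{l+1}^{(2)}$, the weights are the sequences $0\le x_1\le\dots\le x_l\le k/2$, all in $\Z$ or all in $\frac12+\Z$. A value occurring $n$ times contributes $B_n$ to the stabilizer if it is $0$ or $k/2$, and the symmetric group $S_n$ otherwise. For $A_{2l-1}^{(2)}$, they are the sequences $|x_1|\le x_2\le\dots\le x_l\le k/2$ in $\frac k2+\Z$. The same rule applies to the $|x_a|$, except that the value $0$ contributes $D_n$.

If $k$ is odd, each set consists of two copies of the multisets on $(k+1)/2$ values, of which exactly one is of type $B$. Let $k=2p$ and $Z=(1-y)^{-1}$. The two cardinalities are the coefficients of $y^l$ in $Z^{p+1}+Z^p$ and $(Z+1)Z^p$, so they agree. For $X=S,B,D$ put $G_X=\sum_ny^n\sum t^{d}$, the inner sum running over the $n$ degrees of $X_n$. The two multisets of degrees are encoded by the coefficients of $y^l$ in
\begin{gather*}
Z^p\big(2G_B+(p-1)G_S\big)+pZ^{p-1}G_S,\\
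Z^pG_D+(Z+1)Z^{p-1}\big(G_B+(p-1)G_S\big).
\end{gather*}
The degrees of $D_n$ are those of $B_{n-1}$ together with $n$. Thus $G_D=yG_B+(1-y)G_S$, which makes the two series equal.
\end{proof}

\subsection{End of the proof}
We claim that $c_{(0,1)}(\tau,m+n\tau)=c^*_{(0,1)}(m,n)$ for all $(m,n)\in\R^2$. If $(m,n)\notin\Q^2$, both sides vanish, since every $I_h$ is the unit ideal by Lemma \ref{half}. If $(m,n)\in\Q^2$, some element of $SL_2(\Z)$ makes $n=0$. The maps $(m,n)\mapsto\pm(m+an,n)$, $a\in\Z$, preserve this condition. As $r\le3$, they bring $\bs$ to $(0,1)$ or $(1,0)$ modulo $r$. The claim now follows from Lemmas \ref{modular} and \ref{cusps}.

Take the standard family, and put
$$D^*(t):=\prod_{\nu\in P_k^\sigma}\ \prod_{n\ge0}\frac{\prod_{e\in\ex_n(\nu)}(1-t^{e+1}q^n)}{(1-tq^n)^{\dim\h_n}}.$$
If $t_0=e^{2\pi i(m+n\tau)}$ and $|t_0|\ge1$, then $\ord_{t_0}D^*=c^*_{(0,1)}(m,n)$. By the claim and \eqref{ordD}, this is $\ord_{t_0}D$. Neither function has zeros or poles in $|t|<1$, by Lemma \ref{orth}. The function $D$ and the numerator and denominator of $D^*$ are entire of order zero, and $D(0)=D^*(0)=1$. Hadamard's theorem gives $D=D^*$.

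Substitute this in \eqref{detD}. The terms with $n=0$ cancel against $\prod W_\mu(t)$ by \eqref{poin}. The remaining denominators cancel because $|P_k(\g)|=|P_k^\sigma|$. What is left is Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{red}}\label{pfb}

Put $L=L(\lambda)$. Let $W_L$ and $W_S$ be the Weyl groups of $\m_L$ and $\fl'$. The Weyl group of $\m$ is $W_L\rtimes W_S$, so every short root is $W_L$-conjugate to a root of $\fl'$. Each simple factor of $\m_L$ is simply-laced, and $L$ has level one for it.

\subsection{Irreducibility of $L'$}
Let $U\subset L$ be an irreducible $\hat\fl$-submodule on which $\fz$ acts by $\mu$. One exists, because $\mu-n\delta$ is a weight of $L$ for large $n$. For $\beta$ in the coroot lattice of $\m$, let $\vartheta_\beta$ be a lift to $L$ of the translation by $\beta$. These operators normalize $\hat\fl$.

By the Frenkel-Kac construction \cite{FK}, the long root vectors act on $L$ through $\hat\h$ and the $\vartheta_\beta$. So $\sum_\beta\vartheta_\beta U$ is stable under both $\hat\fl$ and $\hat\m_L$, and therefore equals $L$. Now $\fz$ acts on $\vartheta_\beta U$ by $\mu$ only if $\beta$ is in the coroot lattice of $\fl'$, and then $\vartheta_\beta U=U$. Thus $U$ is the whole $\mu$-eigenspace of $\fz$. It is the tensor product of $L'$ with a Fock space for $\hat\fz$, so $L'$ is irreducible. Its level is $r^\vee$ because the roots of $\fl'$ are short.

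\subsection{Equivariant maps}
We realize $a^\lambda_\mu$ as a Hilbert series and localize to rank one. Such localization is used in \cite{GR} in finite type, and in the work of Muthiah and Nakajima announced in \cite{Na}.

For a reductive subalgebra $\fk$ with $\h\subset\fk\subset\m$, let $\fb_\fk\subset\fk[[z]]$ be the standard Iwahori subalgebra. Put
$$M(\fk):=(\C[\fb_\fk]\otimes L\otimes\C_{-\mu})^{\fb_\fk},$$
the space of equivariant polynomial maps $\fb_\fk\to L\otimes\C_{-\mu}$. We record polynomial degree by $t$ and the eigenvalue of $-d$ by $q$. Let $x_0\in\h$ be the constant Cartan component of a point of $\fb_\fk$. Through $x_0$, $M(\fk)$ is a module over $R:=\C[\h]$. In each $q$-degree it is the kernel of a map between free $R$-modules of finite rank. So it is the intersection of its localizations at the primes of height one.

We have $M(\h)=A\otimes\Omega$. Here $A=\C[\h[[z]]]$, and $\Omega\subset L$ consists of the vectors of $\h$-weight $\mu|_\h$ killed by $z\h[z]$.

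Slofstra \cite[Theorem 2.3]{Sl} proves the following for an affine algebra with Borel subalgebra $\fb=\tilde\h\oplus\mathfrak n$ and dominant weights $\lambda,\mu$. The groups $H^i(\fb,\tilde\h;L(\lambda)\otimes\C[\mathfrak n]\otimes\C_{-\mu})$ vanish for $i>0$, and $H^0$ has Poincar\'e polynomial $K_{\lambda\mu}(t)$. The same holds for direct sums of affine algebras. Now $\C[\fb_\m]$ has an invariant filtration with associated graded $R\otimes\C[\mathfrak n]$. It follows that
\begin{equation}\label{hilb}
M(\m)\text{ has Hilbert series }(1-t)^{-l}\,a^\lambda_\mu(t,q).
\end{equation}
Likewise $M(\fl)=\C[\fz[[z]]]\otimes M_0$, where $M_0$ has Hilbert series $(1-t)^{-m}a^{\lambda'}_{\mu'}(t,q)$ and $m$ is the rank of $\fl'$.

\begin{lemma}\label{loc}
Let $\fk'\subset\fk$ be two such subalgebras, and let $\varpi\in R$ be the product of the positive roots of $\fk$ that are not roots of $\fk'$. Restriction is an injection $M(\fk)\to M(\fk')$. It becomes bijective when $\varpi$ is inverted.
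\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the product of the root spaces of $\fb_\fk$ outside $\fb_{\fk'}$. Consider the map $\mathfrak u\times\fb_{\fk'}\to\fb_\fk$, $(y,X)\mapsto e^{\ad y}X$. In the principal grading, the component of degree $j$ of the image is $X_j+[y_j,x_0]$ plus a polynomial in components of lower degree. So the map is an isomorphism over $\varpi\ne0$. There, an equivariant map $f$ on $\fb_{\fk'}$ has the unique equivariant extension $e^{\ad y}X\mapsto e^yf(X)$.
\end{proof}

We regard all the $M(\fk)$ as submodules of $A\otimes\Omega$. For a positive root $\beta$ of $\m$, put $M_\beta:=M(\h+\mathfrak{sl}_2(\beta))$.

\subsection{The long roots}
The basic invariants of $W_L$ can be chosen to consist of $l-m$ invariants of $W_S$, of degrees $f_j$, and a copy of the reflection representation of $W_S$ in degree $c$. The latter is spanned by $x_1\cdots x_l$ for $B_l$, by the $x_a^2-x_b^2$ for $C_l$, by two quartics for $F_4$, and by the cubic for $G_2$. These invariants define a $W_S$-equivariant map
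$$\pi:\h\to\h=\fz\oplus(\h\cap\fl'),\qquad\pi^*R=R^{W_L}.$$
Its components have degrees $f_j$ along $\fz$ and $c$ along $\h\cap\fl'$. Its Jacobian is the product of the long positive roots, up to a scalar.

Let $\gamma$ be a root of $\fl'$. Then $\gamma\circ\pi$ is $W_L$-invariant and changes sign under $s_\gamma$. So it is divisible by each $W_L$-conjugate of $\gamma$. Comparing degrees, the product of the $\gamma\circ\pi$ over $\gamma>0$ is the product of the short positive roots, up to a scalar.

The map $\pi$ acts on $\h[[z]]$, and so gives $\pi^*:A\to A$. Let $B:=R\cdot\pi^*A\cong R\otimes_{R,\pi^*}A$. This is a polynomial ring over $R$ in the coefficients of $z^n$, $n\ge1$, of the basic invariants.

\begin{lemma}\label{long}
$M(\m_L)=B\otimes\Omega$.
\end{lemma}

\begin{proof}
By \cite{FK}, $\Omega$ is the space of $\hat\m_L$-highest weight vectors in $L$ of $\h$-weight $\mu|_\h$. The basic invariants extend to invariants of $\m_L$. Hence $B\otimes\Omega\subset M(\m_L)$. By Slofstra's theorem and Theorem \ref{known} for the factors of $\m_L$, the two sides have the same Hilbert series.
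\end{proof}

\subsection{The short roots}
Let $W_L$ act on $A\otimes\Omega$ through $A$.

\begin{lemma}\label{conj}
If $\gamma$ and $\beta=\pm w\gamma$ are positive short roots and $w\in W_L$, then $wM_\gamma=M_\beta$.
\end{lemma}

\begin{proof}
For a real root $\beta_0$ of $\g$, put
$$\fb(\beta_0):=\h[[z]]+\C[[z]]e_{\beta_0}+\C[[z]]e_{\delta-\beta_0}.$$
Let $M[\beta_0]\subset A\otimes\Omega$ be the corresponding space of equivariant maps. Thus $M_\beta=M[\beta]$.

Since $\mu$ has level one for each factor of $\hat\m_L$, its stabilizer in the Weyl group of $\hat\m_L$ maps isomorphically onto $W_L$. Let $\hat w$ be the preimage of $w$. It is a product of simple reflections of $\hat\m_L$ that fix $\mu$, and their standard lifts fix $\Omega$ pointwise. By transport of structure, $wM[\gamma]=M[\hat w\gamma]$.

The pairs $\{\hat w\gamma,\delta-\hat w\gamma\}$ and $\{\beta,\delta-\beta\}$ are bases of the root system $\pm\beta+\Z\delta$, and $\mu$ is dominant for both. So either they coincide, or they have the form $\{\beta_0,\delta-\beta_0\}$ and $\{-\beta_0,\delta+\beta_0\}$ with $\mu(\beta_0^\vee)=0$.

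In the second case $\C_{-\mu}$ extends to the parahoric subalgebra $\mathfrak q=\fb(\beta_0)+\fb(-\beta_0)$. Equivariant maps on $\fb(\pm\beta_0)$ are the same as equivariant maps on the Grothendieck-Springer resolution of $\mathfrak q$. As for $\mathfrak{sl}_2$, the functions on this resolution form a free $\C[\mathfrak q]$-module with basis $1,\beta(x_0)$. So $M[\beta_0]$ and $M[-\beta_0]$ both equal $M^{\mathfrak q}+\beta(x_0)M^{\mathfrak q}$, where $M^{\mathfrak q}$ consists of the restrictions of equivariant maps on $\mathfrak q$.
\end{proof}

\begin{lemma}\label{etale}
For a positive root $\gamma$ of $\fl'$, we have $(M_\gamma)_{(\gamma)}=R_{(\gamma)}\cdot\pi^*M_\gamma$.
\end{lemma}

\begin{proof}
Write points of $\h$ as $(s,\zeta)$, with $s=\gamma(x)$ and $\zeta\in\ker\gamma$. As $\pi$ commutes with $s_\gamma$, it has the form $(s\,\phi_1(s^2,\zeta),\phi_2(s^2,\zeta))$. Let $\fk=\mathfrak{sl}_2(\gamma)\oplus\ker\gamma$, and let $Q$ be the invariant quadratic form on $\mathfrak{sl}_2(\gamma)$ extending $s^2$. Then
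$$\Pi(X,\zeta):=\big(\phi_1(Q(X),\zeta)\,X,\ \phi_2(Q(X),\zeta)\big)$$
is an equivariant map $\fk\to\fk$ that extends $\pi$. It induces an equivariant map $\fb_\fk\to\fb_\fk$.

In the principal grading, the component of degree $j>0$ of the image is a linear function of the component of degree $j$, plus a polynomial in lower ones. The linear part is $\phi_1(x_0)$ on root vectors and $d\pi_{x_0}$ on $z^n\h$. Both $\phi_1=(\gamma\circ\pi)/\gamma$ and $\det d\pi$ are units of $R_{(\gamma)}$. So $\Pi^*$ gives an equivariant isomorphism $R_{(\gamma)}\otimes_{R,\pi^*}\C[\fb_\fk]\to\C[\fb_\fk]_{(\gamma)}$. Taking invariants commutes with this flat base change.
\end{proof}

\subsection{End of the proof}
Put $M':=R\cdot\pi^*M(\fl)\cong R\otimes_{R,\pi^*}M(\fl)$. We claim that $M(\m)=M'$. Since $R$ is free over $\pi^*R$, the module $M'$ is also the intersection of its localizations at the primes $\fp$ of height one. So it suffices to compare these.

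If $\fp$ is not generated by a short root, Lemmas \ref{loc} and \ref{long} show that both localizations are $(B\otimes\Omega)_\fp$. Let $\fp=(\gamma)$ with $\gamma$ a positive root of $\fl'$. The pull-backs under $\pi$ of the other positive roots of $\fl'$ are units of $R_\fp$. By Lemmas \ref{loc} and \ref{etale},
$$M'_\fp=R_\fp\cdot\pi^*M_\gamma=(M_\gamma)_\fp=M(\m)_\fp.$$
Any other short root is a $W_L$-conjugate of some $\pm\gamma$. This case follows from the previous one and Lemmas \ref{loc} and \ref{conj}, because $M'$ is $W_L$-stable. The claim is proved.

A homogeneous basis of $R$ over $\pi^*R$ has generating function $(1-t)^{-l}(1-t^c)^m\prod_j(1-t^{f_j})$. The space $\pi^*M(\fl)$ has Hilbert series $(1-t^c)^{-m}a^{\lambda'}_{\mu'}(t^c,q)\prod_j(t^{f_j};q)_\infty^{-1}$. Multiplying these and comparing with \eqref{hilb} proves Theorem \ref{red}. \qed

\section{Proof of Corollary \ref{explicit}}\label{pfc}

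\subsection{Types $B$, $F$ and $G$}
In these types, and in type $C_3$, at most two dominant weights of $\hat\fl'$ of level $r^\vee$, taken modulo $\delta$, are congruent to $\mu'$ modulo roots. Setting $t=0$ in Theorem \ref{red} shows that $\lambda'\equiv\mu'$ modulo $\delta$ exactly when $\lambda=\mu$. This identifies $\lambda'$ modulo $\delta$, and the lowest power of $q$ fixes the rest. That power is $q^0$ if $\mu\le\lambda$, and $q^1$ otherwise.

Part (4) follows, since $F_4$ and $C_3$ both reduce to $A_2^{(1)}$ at level $2$. Part (1) follows from the formulas of \cite[Theorems 2 and 3]{V2} for $A_1^{(1)}$:
$$a^{2\Lambda_0}_{2\Lambda_0}+q^{1/2}a^{2\Lambda_0}_{2\Lambda_0-\alpha_0}=\frac{(-tq^{1/2};q)_\infty}{(t^2q;q)_\infty},\qquad a^{\Lambda_0+\Lambda_1}_{\Lambda_0+\Lambda_1}=\frac{(-tq;q)_\infty}{(t^2q;q)_\infty}.$$

For (2) we need $A_1^{(1)}$ at level $3$. By the diagram symmetry, it suffices to treat the weights $\mu_0=3\Lambda_0$ and $\mu_1=\mu_0+\alpha_1$. Fix $\lambda\in\{\mu_0,\mu_1\}$. For any weight $\mu$ put
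$$F_\mu(t):=(t^2q;q)_\infty\sum_{n\in\Z}K_{\lambda,\mu-n\delta}(t)\,q^n,$$
so that $F_{\mu+\delta}=qF_\mu$. Replacing $t$ by $tq$ in $(t^2q;q)_\infty/(te^{-\alpha_0},te^{-\alpha_1},tq;q)_\infty$ gives
$$(1-t^2q)(1+tq)F_\mu(tq)=(1+t^2q)F_\mu(t)-tF_{\mu+\alpha_0}(t)-tF_{\mu+\alpha_1}(t).$$
The reflection $s_i$ permutes $\Delta_+\setminus\{\alpha_i\}$. Hence $F_\mu-tF_{\mu+\alpha_i}$ changes sign under $\mu\mapsto s_i(\mu+\rho)-\rho$. In particular,
$$F_{\mu_0-\alpha_1}=tF_{\mu_1}+(t-1)F_{\mu_0},\qquad F_{\mu_1-\alpha_0}=tF_{\mu_1}.$$
Substituting, we get
\begin{align*}
(1-t^2q)F_{\mu_0}(tq)&=F_{\mu_0}(t)-tF_{\mu_1}(t),\\
(1-t^2q)(1+tq)F_{\mu_1}(tq)&=F_{\mu_1}(t)-tqF_{\mu_0}(t).
\end{align*}
Equivalently,
$$\begin{pmatrix}F_{\mu_0}(t)\\F_{\mu_1}(t)\end{pmatrix}=\begin{pmatrix}1&t(1+tq)\\tq&1+tq\end{pmatrix}\begin{pmatrix}F_{\mu_0}(tq)\\F_{\mu_1}(tq)\end{pmatrix}.$$
Iterate this, use $F_{\mu_i}(0)=\delta_{\lambda\mu_i}$, and apply Theorem \ref{red} with $c=3$. This proves (2).

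\subsection{Type $C$}
Let $x_a=e^{\epsilon_a}$ and $\chi_i=e^{-\Lambda_0}\operatorname{ch}L(\Lambda_i)$. Write $\langle f\rangle$ for the constant term in $x$ of
$$f\prod_{a<b}\frac{(x_b/x_a,\ qx_a/x_b;q)_\infty}{(Tx_b/x_a,\ Tqx_a/x_b;q)_\infty}.$$
By Theorem \ref{red} and the Weyl-Kac formula for $\hat\fl'$,
\begin{equation}\label{c1}
a^{\Lambda_i}_{\Lambda_j}=\frac{(q;q)_\infty^l}{(Tq;q)_\infty^l}\,\Big\langle\frac{\chi_i}{x_1\cdots x_j}\Big\rangle .
\end{equation}

Put $\Theta(x)=\sum_{\nu\in\Z^l}q^{(\nu,\nu)/2}x^\nu$. Level-rank duality for $C_l^{(1)}$ and $A_1^{(1)}$ \cite{Ha} states that
$$(q;q)_\infty^{-2l}\,\Theta(xy)\Theta(x/y)=\sum_{i=0}^lq^{i/2}\chi_i(x)\chi_i'(y).$$
Here $\chi_i'=y^i+\cdots$ is the character of the level $l$ module of $A_1^{(1)}$ whose top component has dimension $i+1$. By the Weyl-Kac formula for $A_1^{(1)}$,
\begin{equation}\label{c2}
q^{i/2}\chi_i=[y^{i+1}]\ \frac{\Theta(xy)\Theta(x/y)}{(q;q)_\infty^{2l}}\sum_{p\in\Z}(-1)^pq^{p(p+1)/2}y^{2p+1}.
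\end{equation}

Let $P_\nu$ be the Macdonald polynomials of $GL_l$ with parameters $q,T$. They are orthogonal for $\langle f\bar g\rangle$, where $\bar g(x)=g(x^{-1})$. Let $\varrho=(\frac{l-1}2,\dots,\frac{1-l}2)$. We use Cherednik's identity \cite[Theorem 1.2]{Ch},
$$\langle P_\nu P_\eta\Theta\rangle=q^{(\nu,\nu)/2+(\eta,\eta)/2}\,T^{(\nu+\eta,\varrho)}P_\nu(T^\varrho)P_\eta(q^\nu T^\varrho)\langle\Theta\rangle .$$
We also use Macdonald's evaluation, norm and constant term formulas \cite[VI.6, VI.9]{M2}. Together with \cite[Theorem 1.1]{Ch}, they give
$$\frac{T^{2(\nu,\varrho)}P_\nu(T^\varrho)^2\langle1\rangle}{\langle P_\nu\bar P_\nu\rangle}=w_\nu,\qquad
\frac{\langle\Theta\rangle^2}{\langle1\rangle}=\frac{(q,Tq;q)_\infty^{l}}{\prod_{a=1}^l(T^{a-1}q,T^aq;q)_\infty}.$$

For symmetric $f$, the orthogonality of Hall-Littlewood polynomials gives
$$\langle f\bar e_j\rangle=T^{j(l-j)/2}e_j(T^\varrho)\,\langle f/(x_1\cdots x_j)\rangle.$$
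Expand $\Theta(xy)=\sum_\nu y^{\sum\nu_a}\langle\Theta\bar P_\nu\rangle\langle P_\nu\bar P_\nu\rangle^{-1}P_\nu$. Apply Cherednik's identity twice, noting that $\bar e_j$ is a Macdonald polynomial. This gives
$$\Big\langle\frac{\Theta(xy)\Theta(x/y)}{x_1\cdots x_j}\Big\rangle=\frac{\langle\Theta\rangle^2}{\langle1\rangle}\sum_\nu y^{2\sum\nu_a-j}\,q^{(\nu,\nu)+j/2}\,\frac{\bar e_j(q^\nu T^\varrho)}{e_j(T^\varrho)}\,w_\nu .$$
Combining this with \eqref{c1} and \eqref{c2} proves (3). \qed

\end{document}
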